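# The exact complexity of equivalence for bi-Kleene algebra and pomset automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kappé, Brunet, Luttik, Silva and Zanasi proved that language equivalence is decidable for fork-acyclic pomset automata, and hence for series-rational expressions. We show that the first problem is EXPSPACE-complete and the second is PSPACE-complete. The best previous upper bound for expressions was EXPSPACE. We also determine the complexity when parallelism is unbounded. The equational theory of full bi-Kleene algebra, with parallel star, is coNEXP-complete. So is equivalence of Lodaya–Weil branching automata, and of pomset automata with arbitrary fork cycles in which every fork starts at least two non-empty threads.

## 1. Introduction

### Previous results

Kappé et al. [10] proved that equivalence of finite fork-acyclic pomset automata (PAs) is decidable. They give a doubly exponential bound for well-structured fork-acyclic PAs, and no bound in general. They ask for a more efficient procedure, and for an extension to the well-nested PAs of [11], which capture the parallel star †. For unrestricted PAs, equivalence is undecidable [11].

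The other strongest results known to me are the following.

- For series-rational expressions (no †), Brunet, Pous and Struth [3] proved an EXPSPACE upper bound. PSPACE-hardness is inherited from regular expressions.
- For expressions with †, Laurence and Struth [12] proved that equivalence is decidable and coincides with validity in all bi-Kleene algebras. Together with [11], this gives decidability for well-nested PAs.
- The branching automata of Lodaya and Weil [13] are effectively closed under complement (Bedon [1]), so their equivalence is decidable. I know of no published complexity upper bound for this problem or for those of the previous item.
- For commutative regular expressions, which use only 0, 1, +, ∥ and †, equivalence is coNEXP-complete (Haase and Hofman [8], with the upper bound due to Huynh).
- For regular grammars of series-parallel graphs, inclusion is EXP-complete (Bozga, Iosif and Zuleger [2]). These grammars define only recognizable languages, and so cannot express $(a\parallel b)^\dagger$.

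### New results

The classes below are defined in Sections 2 and 3.

**Theorem 1.** *For each kind of input, language equivalence and language inclusion are complete for the class in the last column. The lower bounds hold over a one-letter alphabet.*

| | Input | Previous upper bound | Complete for |
|---|---|---|---|
| 1 | series-rational expressions | EXPSPACE [3] | **PSPACE** |
| 2 | expressions with † | decidable [12] | **coNEXP** |
| 3 | well-structured fork-acyclic PAs | doubly exponential [10] | **PSPACE** |
| 4 | well-structured PAs | compare [2] | **EXP** |
| 5 | proper PAs, with or without fork-acyclicity | decidable if fork-acyclic [10] | **coNEXP** |
| 6 | branching automata | decidable [1] | **coNEXP** |
| 7 | fork-acyclic PAs; well-nested PAs; non-self-embedding pomset grammars | first two decidable [10, 11, 12] | **EXPSPACE** |

The new contributions are the upper bounds in rows 1–3 and 5–7 and the lower bounds in rows 5–7. The lower bounds in rows 5 and 6 hold even for finite languages. Row 4 is a close variant of the result of [2] and is included to complete the classification.

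With the exchange law, equivalence of series-rational expressions is EXPSPACE-complete [3]. By row 1, that law makes the problem strictly harder.

### Method

As in [10, 12], we determine which *types* (there called atoms) occur. The type of a pomset is the set of states or subexpressions that accept it.

The main difficulty is an unbounded parallel composition. It is a multiset over exponentially many types, so applying the commutative results directly costs an extra exponential. We use Hall's theorem to express acceptance by integer programs that have exponentially many parameters and constraints, but only polynomially many unknowns. These unknowns can be eliminated at singly exponential cost.

## 2. Definitions

**Pomsets.** All pomsets are series-parallel. They are built from the empty pomset $1$ and the letters of an alphabet $\Sigma$ by an associative product $\cdot$ and an associative, commutative product $\parallel$. Both products have unit $1$.

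We use the following standard facts [7, 10]. A non-empty pomset has exactly one of three *kinds*: it is a *letter*, it is *sequential* ($V\cdot W$ with $V,W\ne1$), or it is *parallel* ($V\parallel W$ with $V,W\neq 1$). Call a non-empty pomset *$\cdot$-prime* if it is not sequential, and *$\parallel$-prime* if it is not parallel. Every pomset is uniquely a $\cdot$-product of $\cdot$-primes. It is also a $\parallel$-product of $\parallel$-primes, uniquely up to order.

Iterating these factorisations gives a tree whose leaves are letters and in which sequential and parallel nodes alternate. The *height* of a pomset is the height of this tree. Its *fan-out* is the largest number of children of a parallel node.

**Expressions.** These are given by
$$e,f::=0\mid 1\mid a\mid e+f\mid e\cdot f\mid e\parallel f\mid e^*\mid e^\dagger .$$
They denote pomset languages in the usual way, with $*$ and $\dagger$ iterating $\cdot$ and $\parallel$ respectively. An expression is *series-rational* if it contains no $\dagger$.

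**Pomset automata.** A PA has a finite set $Q$ of states, some of them accepting, and finitely many transitions of two forms:

- letter transitions $q\xrightarrow{a}q'$;
- *forks* $q\xrightarrow{\phi}q'$, where $\phi=\{r_1,\dots,r_k\}$ is a multiset of states, called the *targets*.

In both cases $q$ is the *source* and $q'$ the *continuation*. Multisets are written out with repetitions.

The languages $L(q)$ are the least sets such that $1\in L(q)$ for accepting $q$ and, for the two forms of transition respectively,
$$a\cdot L(q')\subseteq L(q),\qquad (L(r_1)\parallel\dots\parallel L(r_k))\cdot L(q')\subseteq L(q).$$
This is the semantics of [10], with runs split into unit runs.

Draw an edge from the source of each transition to its continuation and to each of its targets. A fork is *recursive* if one of its targets can reach its source in this graph. A PA is

- *fork-acyclic* if it has no recursive fork;
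- *proper* if every fork has at least two targets and no target is accepting (in [10], "2-forking and parsimonious");
- *well-structured* if it is proper and no target is the source of a fork with accepting continuation.

The *well-nested* PAs of [11] are deterministic, have binary forks, and have a rejecting sink, which we delete. We need only two consequences of their definition. First, the continuation of each recursive fork has no outgoing transitions. Second, every deterministic fork-acyclic PA with binary forks is well-nested.

**Pomset grammars.** A pomset grammar $G$ has a finite set $N$ of nonterminals and rules
$$X\to1,\quad X\to a,\quad X\to Y,\quad X\to Y_1\cdots Y_k,\quad X\to Y_1\parallel\dots\parallel Y_k\qquad(k\ge2).$$
The languages $L(X)$ form the least solution. We call $X$ *nullable* if $1\in L(X)$.

Let $n\ge2$ bound $|N|$, $|\Sigma|$ and the lengths of right-hand sides. In Sections 3–5, **exponential** means at most $2^{\mathrm{poly}(n)}$. In particular, the number of rules is exponential.

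**Branching automata** [13, 1]. These have initial and final states, letter transitions $(p,a,q)$, forks $(p,\{p_1,\dots,p_k\})$ and joins $(\{q_1,\dots,q_k\},q)$, where $k\ge2$ and the braces denote multisets. The labels of non-empty paths from $p$ to $q$ are generated by $[p,q]$ in the following grammar:

- $[p,q]\to\langle p,q\rangle$ and $[p,q]\to\langle p,r\rangle\cdot[r,q]$;
- $\langle p,q\rangle\to a$ for each letter transition $(p,a,q)$;
- $\langle p,q\rangle\to[p_1,q_1]\parallel\dots\parallel[p_k,q_k]$ for each fork from $p$, each join into $q$ of the same arity, and each way of pairing their multisets.

The language of the automaton is that of a start symbol with a rule to $[p,q]$ for each initial $p$ and final $q$.

## 3. Types

Fix a pomset grammar $G$. The *type* of a pomset $U$ is
$$\tau(U)=\{X\in N: U\in L(X)\}.$$
The types of $1$ and of the letters are computable in time polynomial in $|G|$, by the usual fixed-point computations.

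We define two ordinary context-free word grammars $G^\cdot$ and $G^\parallel$. Both have nonterminals $N$ and one terminal $\bar X$ for each $X\in N$.

| Rule of $G$ | Rules of $G^\cdot$ | Rules of $G^\parallel$ |
|---|---|---|
| $X\to1$ | $X\to\varepsilon$ | $X\to\varepsilon$ |
| $X\to a$ | $X\to\bar X$ | $X\to\bar X$ |
| $X\to Y$ | $X\to Y$ | $X\to Y$ |
| $X\to Y_1\cdots Y_k$ | $X\to Y_1\dots Y_k$ | $(\ast)$ |
| $X\to Y_1\parallel\dots\parallel Y_k$ | $(\ast)$ | $X\to Y_1\dots Y_k$ |

Here $(\ast)$ consists of $X\to\bar X$, together with $X\to Y_i$ for each $i$ such that all $Y_j$ with $j\neq i$ are nullable.

Let $K_X$ be the language of $X$ in $G^\cdot$. Let $S_X\subseteq\mathbb N^N$ be the Parikh image of the language of $X$ in $G^\parallel$.

We call $G$ **non-self-embedding** if $G^\cdot$ has no derivation $X\Rightarrow^*uXv$ with $u$ and $v$ non-empty terminal words. This condition does not restrict recursion that passes through a parallel composition of non-empty pomsets.

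For subsets $\alpha_1,\dots,\alpha_k$ of $N$, put
$$\mathrm{seq}(\alpha_1\dots\alpha_k)=\{X:\bar X_1\dots\bar X_k\in K_X\text{ for some }X_i\in\alpha_i\}.$$
A multiset of subsets of $N$ is a vector $x\in\mathbb N^{2^N}$. We write $|x|$ for the sum of the entries of a vector. A *selection* from $x$ is a vector $y\in\mathbb N^N$ obtained by choosing one element from each of the $|x|$ members and counting the choices. Put
$$\mathrm{par}(x)=\{X:\text{some selection from }x\text{ lies in }S_X\}.$$

**Lemma 2.** *Let $k\geq 0$.*

1. *If $U_1,\dots,U_k$ are $\cdot$-prime, then $\tau(U_1\cdots U_k)=\mathrm{seq}(\tau(U_1)\dots\tau(U_k))$.*
2. *If they are $\parallel$-prime and $x$ is the multiset of their types, then $\tau(U_1\parallel\dots\parallel U_k)=\mathrm{par}(x)$.*

*Proof.* Let $\circ$ be the product in question, and let $U=U_1\circ\dots\circ U_k$.

For $\supseteq$: if $X\Rightarrow^*\bar X_1\dots\bar X_k$ in $G^\circ$, then $L(X_1)\circ\dots\circ L(X_k)\subseteq L(X)$. Indeed, each rule of $G^\circ$ becomes a valid inclusion when both $Y$ and $\bar Y$ are read as $L(Y)$ and concatenation is read as $\circ$.

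For $\subseteq$, use induction on a derivation of $U\in L(X)$. The first three forms of rule are immediate.

If the rule is a $\circ$-product, then $U=V_1\circ\dots\circ V_l$ with $V_j\in L(Y_j)$. By uniqueness, the prime factorisation of $U$ is the concatenation of those of the $V_j$ (up to order when $\circ$ is $\parallel$). Apply the induction hypothesis to each $V_j$ and use $X\to Y_1\dots Y_l$.

Otherwise $U$ is the other product of pomsets $V_j\in L(Y_j)$. If two of the $V_j$ are non-empty, then $U$ is $\circ$-prime. So $k=1$, and we use $X\to\bar X$. If not, there is an $i$ such that $U=V_i$ and all other $V_j$ are empty. We then use $X\to Y_i$ and the induction hypothesis. ∎

A *profile* is a pair consisting of a kind and a subset of $N$. There are at most $3\cdot2^n$ profiles. A non-empty pomset *realises* the profile formed by its kind and its type.

By Lemma 2 and induction on pomsets, the realised profiles form the least set $\mathcal R$ closed under three rules.

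- **(L)** $(\text{letter},\tau(a))\in\mathcal R$ for each $a\in\Sigma$.
- **(S)** If $k\ge2$ and each $\alpha_i$ occurs in a non-sequential profile of $\mathcal R$, then $(\text{sequential},\mathrm{seq}(\alpha_1\dots\alpha_k))\in\mathcal R$.
- **(P)** If $|x|\ge2$ and each $\alpha$ with $x_\alpha>0$ occurs in a non-parallel profile of $\mathcal R$, then $(\text{parallel},\mathrm{par}(x))\in\mathcal R$.

Thus $L(X)\not\subseteq L(Y)$ holds exactly when $\tau(1)$, or the type in some profile of $\mathcal R$, contains $X$ but not $Y$.

## 4. The parallel step

**Proposition 3.**

1. *For $x$ written in binary with $\ell$ bits, $\mathrm{par}(x)$ is computable in time $2^{\mathrm{poly}(n)}\mathrm{poly}(\ell)$.*
2. *For every $x$ with $|x|\ge2$ there is an $x'$ with exponentially many bits such that $|x'|\ge2$, the support of $x'$ is contained in that of $x$, and $\mathrm{par}(x')=\mathrm{par}(x)$.*

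We need three lemmas. The first is a quantitative form of Parikh's theorem [16], combined with the sparsification argument of Eisenbrand and Shmonin [5]. We give the proof because the number of rules may be exponential.

**Lemma 4.** *In exponential time one can write $S_X$ as a union of exponentially many sets $\{b+P\lambda:\lambda\in\mathbb N^d\}$. Here $1\le d\le\mathrm{poly}(n)$, and the entries of $b$ and $P$ are natural numbers of exponential magnitude.*

*Proof.* Work in $G^\parallel$. Measure the height of a derivation tree by the number of nonterminal nodes on a longest branch, and put $h=n(n+1)+1$. A *pump* is the tree of a derivation $Y\Rightarrow^+uYv$ with $u,v$ terminal words. Its vector is the Parikh vector of $uv$.

For $M\subseteq N$, define two finite sets:

- $B_M$ consists of the Parikh vectors of complete derivation trees from $X$ of height at most $h$ whose set of nonterminals is exactly $M$.
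- $P_M$ consists of the vectors of pumps of height at most $h$ that use only nonterminals from $M$.

We claim that
$$S_X=\bigcup_{M\subseteq N}\bigl(B_M+\mathbb N\text{-span}(P_M)\bigr).$$
The inclusion $\supseteq$ follows by inserting pumps.

For $\subseteq$, take a tree of height greater than $h$ with nonterminal set $M$, and mark one node for each member of $M$. Among the lowest $h$ nonterminal nodes of a longest branch, some label occurs $n+2$ times. Consecutive occurrences delimit $n+1$ pumps of height at most $h$. These pumps are disjoint if we do not count their nonterminal leaves. One of them therefore contains no marked node. Cutting it out gives a smaller tree with the same set $M$, and the claim follows by induction.

All entries of vectors in $B_M$ and $P_M$ are at most $C=n^h$. To compute these sets, tabulate by increasing height the possible tuples

(root, set of nonterminals, label of the one unexpanded leaf if there is one, Parikh vector),

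adding the children of a rule one at a time. There are exponentially many tuples and rules, so this takes exponential time.

It remains to bound the number of periods. Write a vector of the span as $\sum_{p\in E}\lambda_pp$ with all $\lambda_p>0$ and with $E\subseteq P_M$ as small as possible. Then $0\notin E$.

Suppose $2^{|E|}>(|E|C+1)^n$. Then two distinct subsets of $E$ have the same sum. Removing their intersection gives disjoint non-empty sets $E_1,E_2$ with the same sum. Subtract $\min_{p\in E_1}\lambda_p$ from the coefficients on $E_1$ and add it to those on $E_2$. This shrinks $E$, a contradiction.

Hence $|E|\le n\log_2(|E|C+1)$, so $|E|\le d$ for some $d=\mathrm{poly}(n)$. Now list, for each $M$, all $b\in B_M$ and all matrices with $d$ columns from $P_M\cup\{0\}$. ∎

**Lemma 5.** *A vector $y\in\mathbb N^N$ is a selection from $x$ if and only if*
$$|y|=|x|\qquad\text{and}\qquad\sum_{Y\in J}y_Y\ \ge\ \sum_{\alpha\subseteq J}x_\alpha\quad\text{for all }J\subseteq N.\tag{1}$$

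*Proof.* Necessity is clear. For sufficiency, form a bipartite graph with $x_\alpha$ left vertices labelled $\alpha$ and $y_Y$ right vertices labelled $Y$. Join two vertices when $Y\in\alpha$.

Take a set of left vertices, and let $J$ be the union of their labels. The set has at most $\sum_{\alpha\subseteq J}x_\alpha$ elements and exactly $\sum_{Y\in J}y_Y$ neighbours. By Hall's theorem there is a perfect matching, and it defines the required selection. ∎

The next lemma is a version of the small-model property for parametric integer programs behind the quantifier elimination of Haase, Krishna, Madnani, Mishra and Zetzsche [9]. We need a bound that depends neither on the number of rows nor on the right-hand side.

**Lemma 6.** *Let $A\in\mathbb Z^{r\times d}$ have rank $d$ and entries of absolute value at most $a$. Put $D=(da)^{d+1}$, and let $z\in\mathbb Z^r$. If $A\lambda\le z$ has an integer solution, then it has one of the form*
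$$\lambda=A_I^{-1}(z_I-s),$$
*where $I$ indexes $d$ linearly independent rows and $s\in\{0,\dots,D\}^d$.*

*Proof.* The *slack* of row $i$ is $z_i-A_i\lambda$. Suppose that an integer solution $\lambda$ has $j<d$ independent rows of slack at most $D$. Initially $j=0$.

By Cramer's rule, there is a non-zero integer vector $g$ orthogonal to these rows, with entries of absolute value at most $j!\,a^j\le(da)^d$. Since $A$ has rank $d$, we have $Ag\ne0$. Replacing $g$ by $-g$ if necessary, some entry of $Ag$ is positive.

Let $t\ge0$ be the largest integer for which $\lambda+tg$ is a solution. At this solution, some row $i$ with $A_ig>0$ has slack less than $A_ig\le D$. This row is independent of the earlier $j$ rows, because it is not orthogonal to $g$. The slacks of the earlier rows are unchanged.

After $d$ such steps we have the set $I$, and $s$ is its vector of slacks. ∎

*Proof of Proposition 3.* By Lemmas 4 and 5, $X\in\mathrm{par}(x)$ holds exactly when, for one of the pairs $(b,P)$ listed for $X$, some integer vector $\lambda\ge0$ makes $y=b+P\lambda$ satisfy (1).

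For fixed $(b,P)$, this is a system $A\lambda\le z(x)$ with $d=\mathrm{poly}(n)$ unknowns and $r\le2^n+d+2$ rows. The matrix $A$ does not depend on $x$, and it has rank $d$ because of the rows $\lambda\ge0$. The map $z$ is affine. All coefficients are integers of exponential magnitude.

By Lemma 6, the system is solvable exactly when, for some pair $(I,s)$, the vector
$$\lambda_{I,s}(x)=A_I^{-1}(z_I(x)-s)$$
is integral and satisfies the system. There are at most $r^d(D+1)^d$ such pairs, an exponential number.

Put $\Delta=|\det A_I|\le(da)^d$. By Cramer's rule, $\Delta\lambda_{I,s}(x)$ is an affine function of $x$ with integer coefficients of exponential magnitude. So the condition on $\lambda_{I,s}(x)$ is a conjunction of $d$ linear congruences modulo $\Delta$ and $r$ linear inequalities in $x$.

We have thus computed, in exponential time, an exponentially long list of congruences and inequalities whose truth values determine $\mathrm{par}(x)$. Their coefficients and moduli have exponential magnitude. Evaluating them proves part 1.

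For part 2, let $\mu$ be the product of all the moduli. It has exponentially many bits. Write $x=\rho+\mu u$ with $0\le\rho_\alpha<\mu$. Consider the following conditions on an integer vector $u'$, where $x'=\rho+\mu u'$:

- $u'\ge0$, and $u'_\alpha\le0$ whenever $x_\alpha=0$;
- $|x'|\ge2$;
- each listed inequality has the same truth value at $x'$ as at $x$.

Over the integers, the negation of an inequality is an inequality. So these conditions form a system of linear inequalities of full column rank. It has at most $2^n$ unknowns, its coefficients have exponentially many bits, and $u$ is a solution.

Lemma 6 and Cramer's rule give a solution $u'$ with exponentially many bits. Since $x'\equiv x\pmod\mu$, the congruences also have the same truth values at $x'$ as at $x$. Hence $\mathrm{par}(x')=\mathrm{par}(x)$. ∎

## 5. Upper bounds

### 5.1 A general theorem

**Theorem 7.** *Suppose we are given $G$ and nondeterministic word automata (NFAs) for all the languages $K_Z$, $Z\in N$, with $m$ states in total. Then $L(X)\not\subseteq L(Y)$ can be decided*

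- **(a)** *in nondeterministic time $2^{\mathrm{poly}(n+m)}$;*
- **(b)** *in space $2^{\mathrm{poly}(n)}\mathrm{poly}(m)$;*
- **(c)** *in deterministic time $2^{\mathrm{poly}(n+m+w)}$, given a bound $w$ on the fan-out of the pomsets in $L(X)$;*
- **(d)** *in space $\mathrm{poly}(|G|+m+w+h)$, given also a bound $h$ on their height.*

*Proof.* The empty pomset is checked directly.

Apply the subset construction to the disjoint union of the NFAs, over the alphabet $2^N$. On reading $\alpha$, follow all transitions labelled $\bar Z$ with $Z\in\alpha$. Also count the length of the input up to 2. Call this deterministic automaton $\mathcal D$.

It has at most $3\cdot2^m$ states, and its transitions are computable in time $\mathrm{poly}(n+m)$. The state reached on a word determines the value of $\mathrm{seq}$ on that word. By removing loops, rule (S) needs only words of length at most $3\cdot2^m$. By Proposition 3, rule (P) needs only vectors with exponentially many bits.

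(a) Guess a list of at most $3\cdot2^n$ profiles. With each, guess a letter, word or vector within these bounds that derives it from earlier profiles. Verify each step, using $\mathcal D$ for (S) and Proposition 3 for (P). Accept if a listed type contains $X$ but not $Y$.

(b) Compute $\mathcal R$ by saturation, storing the current set of profiles. Whether (S) yields a given profile is a reachability question in $\mathcal D$, restricted to the currently available types. By Savitch's theorem it takes additional space $\mathrm{poly}(n+m)$. For (P), enumerate all vectors within the bound and evaluate $\mathrm{par}$ on each.

(c) Saturate again, but allow only $|x|\le w$ in (P). This yields exactly the profiles of pomsets of fan-out at most $w$. There are at most $(2^n+1)^w$ such vectors, and $\mathcal D$ can be searched explicitly.

(d) Define a nondeterministic procedure $\mathrm{Gen}(j)$ that returns a profile. It may return the profile of any letter. If $j>0$, it may instead do one of the following.

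- Call $\mathrm{Gen}(j-1)$ at least twice, rejecting if a sequential profile is returned. Feed each returned type to $\mathcal D$, keeping only the current state. Return the resulting sequential profile.
- Call $\mathrm{Gen}(j-1)$ between 2 and $w$ times, rejecting if a parallel profile is returned. Store the returned types. Compute $\mathrm{par}$ by trying all choices of elements in all orders and testing membership in $G^\parallel$. Return the resulting parallel profile.

By Lemma 2, the possible outputs of $\mathrm{Gen}(h)$ are exactly the profiles of pomsets of height at most $h$ and fan-out at most $w$. The recursion has at most $h+1$ levels, each using polynomial space. Savitch's theorem completes the proof. ∎

To compare two objects, we put both into one grammar. Equivalence is the conjunction of two inclusions. It remains to supply the NFAs and the bounds $w$ and $h$.

### 5.2 Expressions (rows 1 and 2)

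Take a nonterminal $X_e$ for each subexpression $e$, with the evident rules for $0,1,a,+,\cdot,\parallel$ and with
$$X_{e^*}\to1,\quad X_{e^*}\to X_e\cdot X_{e^*},\qquad X_{e^\dagger}\to1,\quad X_{e^\dagger}\to X_e\parallel X_{e^\dagger}.$$
Write $K_e$ for $K_{X_e}$. Let $[f]K$ mean $K$ if $X_f$ is nullable, and $\emptyset$ otherwise. The definition of $G^\cdot$ gives
$$K_0=\emptyset,\qquad K_1=\{\varepsilon\},\qquad K_a=\{\bar X_a\},$$
$$K_{e+f}=K_e\cup K_f,\qquad K_{e\cdot f}=K_eK_f,\qquad K_{e^*}=K_e^*,$$
$$K_{e\parallel f}=\{\bar X_{e\parallel f}\}\cup[f]K_e\cup[e]K_f,\qquad K_{e^\dagger}=\{\varepsilon,\bar X_{e^\dagger}\}\cup K_e.$$
Each operand is used at most once on the right. So $K_e$ has a regular expression, and hence an NFA, of size $O(|e|)$. Theorem 7(a) gives the coNEXP bound in row 2.

Now let $e$ be series-rational. By induction on $e$, every pomset in its language has width (size of a largest antichain) at most $|e|$. Its fan-out is therefore at most $|e|$.

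Width never increases from a node of the decomposition tree to a child, and it strictly decreases from a parallel node to a child. Since sequential and parallel nodes alternate, the height is at most $2|e|$. Theorem 7(d) gives the PSPACE bound in row 1.

### 5.3 Proper PAs and branching automata (rows 3–6)

The grammar of a PA has as nonterminals the states, a symbol $X_a$ for each letter, and a symbol $X_\phi$ for each multiset that labels a fork. Its rules are:

- $q\to1$ for each accepting $q$;
- $q\to X_a\cdot q'$ and $q\to X_\phi\cdot q'$ for the transitions;
- $X_a\to a$;
- $X_\phi\to r_1\parallel\dots\parallel r_k$, read as $X_\phi\to1$ if $k=0$ and as $X_\phi\to r_1$ if $k=1$.

Suppose the PA is proper. Then only accepting states are nullable. Indeed, a smallest derivation of $1$ from a non-accepting state would begin with a fork, and would contain a smaller derivation of $1$ from a non-accepting target.

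So the only rule for $X_\phi$ in $G^\cdot$ is $X_\phi\to\bar X_\phi$. Hence $K_q$ is accepted by the PA itself, viewed as an NFA over its transition labels. Theorem 7(a) gives row 5.

Suppose the PA is well-structured. A pomset $U\in L(q)$ is a product $V_1\cdots V_l$ read along a path to an accepting state. Each $V_i$ is a letter, or a parallel product of at least two non-empty pomsets accepted by targets. So the $V_i$ are exactly the $\cdot$-prime factors of $U$.

If $q$ is a target, then $U$ is not parallel, since that would require $l=1$ and a fork from $q$ with accepting continuation. Thus the threads of each fork read exactly the $\parallel$-prime factors of the corresponding $V_i$. The fan-out is therefore at most the largest fork size, and Theorem 7(c) gives row 4.

If the PA is also fork-acyclic, then nested forks have distinct sources. The height is then at most $2|Q|+1$, and Theorem 7(d) gives row 3.

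For a branching automaton, use the grammar of Section 2. It may have exponentially many rules, but its parameter $n$ is polynomial. No nonterminal is nullable. In $G^\cdot$, each $\langle p,q\rangle$ derives at most its own terminal. After substituting these terminals, the remaining rules are right-linear and polynomially many. So the NFAs have polynomial size, and Theorem 7(a) gives row 6.

### 5.4 Non-self-embedding grammars (row 7)

The following is Chomsky's regularity theorem [4], with its standard size bound.

**Lemma 8.** *If $G$ is non-self-embedding, then NFAs for all $K_X$ can be constructed in time $2^{\mathrm{poly}(|G|)}$.*

*Proof.* In $G^\cdot$, delete the nonterminals with empty language, together with the rules that mention them. Then remove the nonterminals with language $\{\varepsilon\}$, erasing them from right-hand sides. This creates no self-embedding, and every remaining symbol derives a non-empty terminal word.

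Let $C$ be a strongly connected component of the dependency graph. Consider the occurrences of members of $C$ on the right of rules with head in $C$. Suppose that one occurrence is not in first position and one, possibly the same, is not in last position. A closed walk through both then gives a self-embedding derivation.

Hence all these occurrences are first, or all are last. So the rules of $C$ are left-linear or right-linear over the terminals and the nonterminals of lower components. They give NFAs of polynomial size over these symbols.

Working upwards, replace each transition labelled by a lower nonterminal with a copy of that nonterminal's NFA. Each of the at most $|N|$ levels multiplies the size by a polynomial. ∎

Lemma 8 and Theorem 7(b) put inclusion for non-self-embedding grammars in EXPSPACE.

This covers every PA in which the continuation of each recursive fork has no outgoing transitions. To see this, consider a derivation $X\Rightarrow^+uXv$ in $G^\cdot$. The branch from $X$ to $X$ is a closed walk in the dependency graph, so it avoids the symbols $X_a$.

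Symbols to the right of this branch arise only when it enters $X_\phi$ by a rule $q\to X_\phi q'$. The closed walk then continues to a target in $\phi$ and returns to $q$, so this fork is recursive. Hence $q'$ derives no non-empty word, and $v=\varepsilon$.

In particular, the grammars of fork-acyclic PAs and of well-nested PAs are non-self-embedding. All upper bounds of Theorem 1 are now proved.

## 6. Lower bounds

### 6.1 Rows 1–4 and 7

**Rows 1 and 3.** Equivalence and inclusion are PSPACE-hard for regular expressions and for NFAs [14]. These are special cases.

**Row 2.** Equivalence of commutative regular expressions is coNEXP-hard [8]. It reduces to inclusion: for fresh letters $a$ and $b$, the expressions $e$ and $f$ are equivalent exactly when $(a\parallel e)+(b\parallel f)$ is included in $(a\parallel f)+(b\parallel e)$.

From now on, $\top$ is an accepting state with no outgoing transitions. Other states are non-accepting unless stated otherwise.

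**Row 4.** Equivalence and inclusion of nondeterministic tree automata are EXP-hard [17]. As in [2], we encode trees. Using fresh letters $\#,d_1,d_2,\dots$, encode a constant by itself, and encode $f(t_1,\dots,t_k)$ with $k\geq 1$ by
$$f\cdot\bigl(\#\parallel d_1\cdot\mathrm{enc}(t_1)\parallel\dots\parallel d_k\cdot\mathrm{enc}(t_k)\bigr).$$
This encoding is injective, by unique factorisation.

Add states and transitions $s_\#\xrightarrow{\#}\top$ and $s_{i,q}\xrightarrow{d_i}q$. A top-down rule $q\to c$ for a constant becomes $q\xrightarrow{c}\top$. A rule $q\to f(q_1,\dots,q_k)$ becomes an $f$-transition from $q$ to a fresh state, followed by a fork with targets $s_\#,s_{1,q_1},\dots,s_{k,q_k}$ and continuation $\top$. The resulting PA is well-structured and accepts the encoded tree languages.

**Row 7.** Equivalence and inclusion are EXPSPACE-hard for regular expressions with squaring, where $f^2$ abbreviates $f\cdot f$ [14].

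Take a state $s_e$ for each occurrence of a subexpression $e$. Write $p\overset{f}{\Longrightarrow}p'$ for the fork with source $p$, targets $\{s_f,\top\}$ and continuation $p'$. It reads exactly $L(s_f)$. Use the following transitions, where each $p$ is fresh:

- $s_0$ and $s_1$ have none, and $s_1$ is accepting;
- $s_a\xrightarrow{a}\top$;
- $s_{f+g}\overset{f}{\Longrightarrow}\top$ and $s_{f+g}\overset{g}{\Longrightarrow}\top$;
- $s_{f\cdot g}\overset{f}{\Longrightarrow}p\overset{g}{\Longrightarrow}\top$;
- $s_{f^2}\overset{f}{\Longrightarrow}p\overset{f}{\Longrightarrow}\top$;
- $s_{f^*}\overset{f}{\Longrightarrow}s_{f^*}$, and $s_{f^*}$ is accepting.

By induction, $L(s_e)$ is the language of $e$. The PA has linear size, is deterministic and fork-acyclic, and has binary forks. So it is also well-nested, and its grammar is non-self-embedding.

### 6.2 Row 5

We reduce from the exponential tiling problem, which is NEXP-complete [6; 15, Chapter 20]. An instance consists of:

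- a finite set $T$ of tiles, with relations $H,V\subseteq T^2$;
- a number $\ell\ge1$, in unary;
- a list of cells with prescribed tiles.

The question is whether the $2^\ell\times2^\ell$ grid has a tiling that respects the prescribed tiles, with horizontally adjacent pairs in $H$ and vertically adjacent pairs in $V$.

**Records.** Put $k=2\ell$ and $M=2^k$. Identify a cell with its *address* $u\in\{0,1\}^k$, the concatenation of its binary coordinates. For $c\in\{\mathsf A,\mathsf B\}$, a *$c$-record* is a word $c\,u\,t$, where $u$ is an address and $t\in T$. Records are $\parallel$-prime, so parallel products of records are simply multisets of records.

Let $R_c$ be the set of all $c$-records. Let $E_{c,t}$ be the set of those with tile $t$. Let $D_{c,i,b}$ be the set of those whose $i$th address bit differs from $b$. Each of these sets has an acyclic NFA of polynomial size.

Write $L^{(M)}$ for the $M$-fold parallel power of $L$, and define
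$$F_{c,i,b}=(\{1\}\cup D_{c,i,b})^{(M)},\qquad \mathrm{Av}_c(u)=F_{c,1,u_1}\parallel\dots\parallel F_{c,k,u_k}.$$
A multiset of at most $M$ $c$-records lies in $\mathrm{Av}_c(u)$ exactly when none of its records has address $u$. For the "if" direction, assign each record to a position at which its address differs from $u$.

**The two languages.** For a binary relation $\rho$ on addresses, define
$$L_1=R_{\mathsf A}^{(M)}\parallel R_{\mathsf B}^{(M)},$$
$$\mathrm{Miss}=\Bigl(\bigcup_u\mathrm{Av}_{\mathsf A}(u)\parallel R_{\mathsf B}^{(M)}\Bigr)\cup\Bigl(\bigcup_u R_{\mathsf A}^{(M)}\parallel\mathrm{Av}_{\mathsf B}(u)\Bigr),$$
$$\mathrm{Pair}(\rho,t,t')=\bigcup_{(u,v)\in\rho}E_{\mathsf A,t}\parallel\mathrm{Av}_{\mathsf A}(u)\parallel E_{\mathsf B,t'}\parallel\mathrm{Av}_{\mathsf B}(v).$$

An element $U$ of $L_1$ lies outside $\mathrm{Miss}$ exactly when every address occurs both in an $\mathsf A$-record and in a $\mathsf B$-record. There are only $M$ records of each sort, so every address then occurs exactly once in each sort. Thus $L_1\setminus\mathrm{Miss}$ is in bijection with the pairs of maps $\theta_{\mathsf A},\theta_{\mathsf B}$ from cells to tiles.

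For such a $U$, removing one $c$-record leaves no $c$-record with address $u$ exactly when the removed record has address $u$. Therefore
$$U\in\mathrm{Pair}(\rho,t,t')\iff\theta_{\mathsf A}(u)=t\text{ and }\theta_{\mathsf B}(v)=t'\text{ for some }(u,v)\in\rho.\tag{2}$$

Let $L_2$ be the union of $\mathrm{Miss}$ and the following languages:

- $\mathrm{Pair}(=,t,t')$ for $t\ne t'$;
- $\mathrm{Pair}(\text{right neighbour},t,t')$ for $(t,t')\notin H$;
- $\mathrm{Pair}(\text{upper neighbour},t,t')$ for $(t,t')\notin V$;
- $\mathrm{Pair}(\{(u,u)\},t,t)$ for each prescribed cell $u$ and each $t$ other than its prescribed tile.

By (2), the elements of $L_1\setminus L_2$ correspond to the pairs in which $\theta_{\mathsf A}=\theta_{\mathsf B}$ is a valid tiling. So no tiling exists exactly when $L_1\subseteq L_2$, or equivalently when $L_1\cup L_2=L_2$. Both languages are finite.

**Small circuits.** These languages have polynomial-size circuits with binary gates $\cup$ and $\parallel$, whose inputs are $\{1\}$ and the record sets above. An $M$-fold power takes $k$ squarings. By distributivity, $\bigcup_u\mathrm{Av}_c(u)$ is the parallel product over $i$ of $F_{c,i,0}\cup F_{c,i,1}$.

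Call $\rho$ a *box* if $\rho=\{(u,v):(u_i,v_i)\in\rho_i\text{ for all }i\}$ for some sets $\rho_i\subseteq\{0,1\}^2$. For a box, distributivity shows that $\mathrm{Pair}(\rho,t,t')$ is the parallel product of $E_{\mathsf A,t}$, $E_{\mathsf B,t'}$ and the $k$ languages
$$\bigcup_{(b,b')\in\rho_i}F_{\mathsf A,i,b}\parallel F_{\mathsf B,i,b'}.$$
Equality and singletons are boxes. Each neighbour relation is a union of $\ell$ boxes, one for each position at which the carry of a binary increment can stop.

**From circuits to PAs.** Start with acyclic NFAs for the record sets, sharing $\top$ as their only accepting state. For each gate $g$, in topological order, we provide a non-accepting state $s_g$ with $L(s_g)=L(g)\setminus\{1\}$.

- For a record set, $s_g$ is the initial state of its NFA. For $\{1\}$, it has no transitions.
- For $g=g_1\cup g_2$, give $s_g$ copies of the outgoing transitions of $s_{g_1}$ and $s_{g_2}$.
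- For $g=g_1\parallel g_2$, give $s_g$ a fork with targets $\{s_{g_1},s_{g_2}\}$ and continuation $\top$. If $1\in L(g_2)$, also copy the outgoing transitions of $s_{g_1}$, and symmetrically.

Only polynomially many pairs of a label and a continuation ever arise, so the PA has polynomial size. Its graph is acyclic, and its forks have two non-accepting targets. So it is proper and fork-acyclic. This proves coNEXP-hardness in row 5.

### 6.3 Row 6

Take a proper PA with binary forks whose only accepting state is $\top$, such as the one just built. We translate it into a branching automaton in polynomial time. A join cannot see which fork started its threads, so the threads must carry this information.

Let $\Lambda$ consist of a symbol $\diamond$ and the pairs $(f,1),(f,2)$ for all forks $f$. The new states are the triples $(q,c,d)\in Q\times\Lambda\times\Lambda$. Letter transitions act as in the PA and leave the tags $c,d$ unchanged.

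For each fork $f$ with source $q$, targets $r_1,r_2$ and continuation $q'$, and for all $c,d\in\Lambda$, add

- a fork from $(q,c,d)$ to $\{(r_1,(f,1),c),\ (r_2,(f,2),d)\}$;
- a join from $\{(\top,(f,1),c),\ (\top,(f,2),d)\}$ to $(q',c,d)$.

By induction on paths, every path ends with the tags it began with. In the fork case, both threads keep their tags by the induction hypothesis. They can therefore be joined only by the join for the same $f,c,d$, and only when both have reached $\top$. That join restores the tags $c,d$.

Consequently, erasing the tags turns a path into a run of the PA, and every non-empty run lifts to a path for any initial tags. The paths from $(q,\diamond,\diamond)$ to $(\top,\diamond,\diamond)$ thus have exactly the labels in $L(q)\setminus\{1\}$. This transfers the lower bound of row 5 to row 6.

### 6.4 One letter suffices

Let the alphabet be $\{a_1,a_2,\dots\}$, and let $\eta$ be the homomorphism of pomsets given by $\eta(a_i)=a\cdot(a\parallel a)^i$.

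The map $\eta$ sends $\parallel$-primes to sequential pomsets, and parallel pomsets to parallel pomsets other than $a\parallel a$. So $\eta(U)$ is parallel exactly when $U$ is, and then their $\parallel$-prime factors correspond. Otherwise, the $\cdot$-prime factorisation of $\eta(U)$ splits uniquely into blocks $\eta(a_i)$ and images of parallel factors of $U$. By induction, $\eta$ is injective.

In an expression, substitute $\eta(a_i)$ for $a_i$. In a PA, replace each $a_i$-transition by an $a$-transition followed by $i$ forks, through fresh intermediate states. Each of these forks has targets $\{r,r\}$, where $r$ is a fresh state with the single transition $r\xrightarrow{a}\top$.

This preserves properness, well-structuredness and fork-acyclicity. It also preserves determinism in the instances for row 7, where each state has at most one letter transition. For row 6, apply it before the translation of Section 6.3. This completes the proof of Theorem 1. ∎

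## References

1. N. Bedon. Logic and branching automata. *Logical Methods in Computer Science* 11(4:2), 2015.
2. M. Bozga, R. Iosif, F. Zuleger. Regular grammars as effective representations of recognizable sets of series-parallel graphs. arXiv:2604.24151, 2026.
3. P. Brunet, D. Pous, G. Struth. On decidability of concurrent Kleene algebra. CONCUR 2017.
4. N. Chomsky. A note on phrase structure grammars. *Information and Control* 2, 1959.
5. F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. *Operations Research Letters* 34, 2006.
6. M. Fürer. The computational complexity of the unconstrained limited domino problem (with implications for logical decision problems). In *Logic and Machines*, LNCS 171, 1984.
7. J. Gischer. The equational theory of pomsets. *Theoretical Computer Science* 61, 1988.
8. C. Haase, P. Hofman. Tightening the complexity of equivalence problems for commutative grammars. STACS 2016.
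9. C. Haase, S. N. Krishna, K. Madnani, O. S. Mishra, G. Zetzsche. An efficient quantifier elimination procedure for Presburger arithmetic. arXiv:2405.01183, 2024.
10. T. Kappé, P. Brunet, B. Luttik, A. Silva, F. Zanasi. Equivalence checking for weak bi-Kleene algebra. *Logical Methods in Computer Science* 17(3:19), 2021. arXiv:1807.02102.
11. T. Kappé, P. Brunet, B. Luttik, A. Silva, F. Zanasi. On series-parallel pomset languages: rationality, context-freeness and automata. *Journal of Logical and Algebraic Methods in Programming*, 2019. arXiv:1812.03058.
12. M. R. Laurence, G. Struth. Completeness theorems for pomset languages and concurrent Kleene algebras. arXiv:1705.05896, 2017. Earlier version in RAMiCS 2014.
13. K. Lodaya, P. Weil. Series-parallel languages and the bounded-width property. *Theoretical Computer Science* 237, 2000.
14. A. R. Meyer, L. J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. SWAT 1972.
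15. C. H. Papadimitriou. *Computational Complexity*. Addison-Wesley, 1994.
16. R. Parikh. On context-free languages. *Journal of the ACM* 13, 1966.
17. H. Seidl. Deciding equivalence of finite tree automata. *SIAM Journal on Computing* 19, 1990.
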